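\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[leqno]{amsmath}
\newcommand{\oE}{\overline{\mathbf E}}
\newcommand{\uE}{\underline{\mathbf E}}
\newcommand{\oP}{\overline{\mathbf P}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bI}{\mathbf I}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}
\title{\bf A short proof of the estimate\\ for Prokhorov distance in the functional CLT\\
under sublinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad
Zhou, Sakhanenko and Guo extended Borovkov's estimate in the functional CLT to sublinear
expectations. We give a short self-contained proof of their theorem, with the constant $56$
in place of $\min\{184,4.7^{p+1}\}$. All the test functions needed in the Lindeberg method
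come from one explicit change of the Wiener measure.

\section{Introduction}

{\bf 1.1.} For $\vec x_n=(x_1,\dots,x_n)\in\R^n$ let $\ell(\vec x_n)$ be the broken line on
$[0,1]$ with vertices
\[
\Big(\frac kn,\ \frac{x_1+\dots+x_k}{\sqrt n}\Big),\qquad k=0,1,\dots,n .
\]
Suppose that $\xi_1,\xi_2,\dots$ are classical i.i.d.\ random variables with mean zero and
variance one. By the functional central limit theorem (CLT) \cite{D51,P56}, the process
$S_n=\ell(\vec\xi_n)$ converges in distribution to a Wiener process $B$ in the space
$\mathbb C[0,1]$ with the uniform norm $\|\cdot\|$. The speed of this convergence is measured
by the Prokhorov distance
\[
\Pi(S_n,B)=\inf\big\{\varepsilon>0:\ \bP(S_n\in D)\le\bP(B\in D^\varepsilon)+\varepsilon
\ \text{ for all Borel }D\big\},
\]
where $D^\varepsilon=\{x:\|x-y\|<\varepsilon\text{ for some }y\in D\}$. The set
$D^\varepsilon$ is open, whatever $D$ is.

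{\bf 1.2.} The study of $\Pi(S_n,B)$ began with Prokhorov \cite{P56}. Borovkov \cite{B73}
showed that, with an absolute constant $C_1$,
\begin{equation}\label{bor}
\Pi(S_n,B)\le C_1\frac{(\bE|\xi_1|^p)^{1/(p+1)}}{n^{(p-2)/(2p+2)}},\qquad p\in[2,3].
\end{equation}
Only the constant in \eqref{bor} can be improved; see \cite{S06}. Sakhanenko
\cite{S88,S00} adapted the Lindeberg method to estimates of this kind, and numerical constants
were found in \cite{S19} and \cite{ZSG}.

{\bf 1.3.} Let $\mathcal H$ be a linear space of real functions on a set $\Omega$, containing
the constants. A sublinear expectation in the sense of Peng \cite{Pe} is a functional
$\oE:\mathcal H\to\R$ which is monotone, preserves constants, and satisfies
\[
\oE[X+Y]\le\oE X+\oE Y,\qquad \oE[\lambda X]=\lambda\oE X\quad(\lambda\ge0).
\]
We write $\uE X=-\oE[-X]$. Random variables $X_1,X_2,\dots$ are called i.i.d.\ with $X_0$ if,
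for all $k\ge1$ and all bounded continuous functions $F$ of the appropriate number of
variables, $F(\vec X_k)\in\mathcal H$ and
\begin{equation}\label{iid}
\oE F(\vec X_k)=\oE\Big[\oE F(\vec x_{k-1},X_k)\big|_{\vec x_{k-1}=\vec X_{k-1}}\Big],
\qquad \oE F(X_k)=\oE F(X_0).
\end{equation}
Throughout, we consider such a sequence with $X_0,X_0^2\in\mathcal H$. Put
\[
\underline\mu=\uE X_0,\quad \overline\mu=\oE X_0,\quad
\underline\sigma^2(\mu)=\uE(X_0-\mu)^2,\quad \overline\sigma^2(\mu)=\oE(X_0-\mu)^2 ,
\]
and assume that
\begin{equation}\label{ass}
0<\underline\sigma:=\inf_{\underline\mu\le\mu\le\overline\mu}\underline\sigma(\mu)
\le\overline\sigma:=\sup_{\underline\mu\le\mu\le\overline\mu}\overline\sigma(\mu)<\infty .
\end{equation}

{\bf 1.4.} In Peng's CLT the limit is in general not Gaussian. Fang, Peng, Shao and Song
\cite{FPSS} recovered a Gaussian limit by letting the centering and the scaling of each summand
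depend on the previous ones; see also \cite{ZSG24}. Accordingly, from now on
\begin{equation}\label{line}
S_n=\ell(\vec\xi_n),\qquad \xi_i=(X_i-\mu_i)/\sigma_i,
\end{equation}
where $\mu_i$ and $\sigma_i$ are continuous functions of $\vec X_{i-1}$ (constants if $i=1$)
such that
\begin{equation}\label{adm}
\underline\mu\le\mu_i\le\overline\mu,\qquad
\underline\sigma(\mu_i)\le\sigma_i\le\overline\sigma(\mu_i).
\end{equation}
Denote by $\mathcal M_n$ the set of all such sequences $\{(\mu_i,\sigma_i)\}_{i\le n}$, and for
any $D\subset\mathbb C[0,1]$ let
\[
\oP(S_n\in D)=\inf\big\{\oE F(\vec X_n):\ F(\vec X_n)\in\mathcal H,\
F(\vec X_n)\ge\bI(S_n\in D)\big\}.
\]
The main theorem of Zhou, Sakhanenko and Guo \cite[Theorem 1]{ZSG} bounds
$\oP(S_n\in D)-\bP(B\in D^\varepsilon)$ for a suitable element of $\mathcal M_n$. It contains
\eqref{bor} with $C_1=4.7$.

{\bf 1.5.} Our purpose is a simpler proof of that theorem. We keep the Lindeberg method, which
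requires a sequence of smooth test functions. Their construction is the hard part of
\cite{ZSG}. There, following \cite{S88,S00}, the set $D$ is replaced by a chain of $n+2$ nested
enlargements, and a bounded smoothing variable is moved along the chain. Continuity of the
pairs $(\mu_i,\sigma_i)$ then needs a second smoothing, by $n$ further variables, and bounds
for mixed third derivatives.

We need neither the chain nor the second smoothing. For each broken line we write down a
density, formula \eqref{dens}, which carries the Wiener measure into a tube around that line.
The test functions are the probabilities of one fixed event under these measures, and their
properties follow from the definition of a convolution. Moreover, the smoothing variable absorbs
the error of interpolating $B$, and only the case $p=3$ has to be treated. No lemma of
\cite{ZSG} or \cite{S00} is invoked. The one special fact that we quote is the law of the
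maximum of a Brownian bridge.

Several ingredients are borrowed. The use of a bounded smoothing variable in this problem is due
to Sakhanenko \cite{S88,S00}. The choice of $\mu_i,\sigma_i$ by the signs of two derivatives
comes from \cite{FPSS}, and its continuous version from \cite{ZSG}; Lemma \ref{step} below is
a condensed form of that step. Lemma \ref{smooth} is the classical averaging of Steklov. Density
ratios that keep the law of a discrepancy fixed also occur in online vector balancing
\cite{LSS,AA,AT}. To our knowledge, the density \eqref{dens} has not been used before in the
functional CLT.

{\bf 1.6.} Section 2 states the theorem and its corollaries. Section 3 contains two
one-dimensional lemmas. The change of measure and the remaining proofs are in Section 4.

\section{Main results}

{\bf 2.1. Notation.} For a function $F:\R\to\R$ set
\[
\oE F(X_0)=\inf\{\oE Y:\ Y\in\mathcal H,\ Y\ge F(X_0)\},\qquad \inf\emptyset=\infty .
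\]
This agrees with the original value when $F(X_0)\in\mathcal H$. On functions of at most
quadratic growth it is finite, monotone, subadditive and positively homogeneous.
With $\xi_0(\mu)=(X_0-\mu)/\underline\sigma(\mu)$, define for $C>0$ and $p\ge2$
\[
\gamma_p(C)=\sup_{\underline\mu\le\mu\le\overline\mu}
\oE\big[|\xi_0(\mu)|^p\wedge C^{p-2}\xi_0^2(\mu)\big]
\ \le\ \gamma_p=\sup_{\underline\mu\le\mu\le\overline\mu}\oE|\xi_0(\mu)|^p ,
\]
where $\wedge$ denotes the minimum.

\medskip\noindent{\bf 2.2. Estimates in functional CLT.}

\begin{thm}\label{main}
Let \eqref{ass} hold. Given $n\ge1$, $\varepsilon>0$ and an arbitrary set
$D\subset\mathbb C[0,1]$, one can choose $\{(\mu_i,\sigma_i)\}\in\mathcal M_n$ so that, for all
$p\in[2,3]$,
\begin{equation}\label{est}
\oP(S_n\in D)-\bP(B\in D^\varepsilon)
\le\frac{56\,\gamma_p(\varepsilon\sqrt n)}{n^{(p-2)/2}\varepsilon^p}
\le\frac{56\,\gamma_p}{n^{(p-2)/2}\varepsilon^p}.
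\end{equation}
\end{thm}

Theorem 1 of \cite{ZSG} is the same statement with the constant
$\min\{184,4.7^{p+1}\}$, which exceeds $103$. Its two corollaries improve accordingly. As in
\cite{ZSG}, let $\overline\Pi(S_n,B)$ be the infimum of those $\varepsilon>0$ for which
\begin{equation}\label{prok}
\inf_{\mathcal M_n}\oP(S_n\in D)\le\bP(B\in D^\varepsilon)+\varepsilon
\qquad\text{for all }D\subset\mathbb C[0,1].
\end{equation}

\begin{cor}\label{c1}
If \eqref{ass} holds and $p\in[2,3]$, then
\[
\overline\Pi(S_n,B)\le\varepsilon_n:=
\frac{\big(56\,\gamma_p(\sqrt n)\big)^{1/(p+1)}}{n^{(p-2)/(2p+2)}} .
\]
\end{cor}

In the classical case this gives \eqref{bor} with $C_1=56^{1/3}<3.83$.

\begin{cor}\label{c2}
Suppose in addition that a functional $f$ on $\mathbb C[0,1]$ is $L$-Lipschitz and that $f(B)$
has a density bounded by $K$. Then, for every $z\in\R$,
\[
\inf_{\mathcal M_n}\oP(f(S_n)\le z)-\bP(f(B)\le z)\le(KL+1)\varepsilon_n .
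\]
\end{cor}

\section{Main lemmas}

Fix $C>0$ and put $m(t)=|t|^3\wedge t^2$. Let $\nu$ be the sum of three independent classical
random variables, each uniform on $[-C/6,C/6]$, and let $Z\sim N(0,1)$ be independent of $\nu$.
The density $g$ of $\nu$ is continuous and vanishes outside $(-C/2,C/2)$. The density $q$ of
$\nu+Z$ is continuous and strictly positive.

\medskip\noindent{\bf 3.1. Smoothing.}

\begin{lem}\label{smooth}
If $\psi:\R\to[0,1]$ is a Borel function, then $h(y)=\bE\psi(y+\nu)$ is twice continuously
differentiable and
\begin{equation}\label{tay}
\big|h(y)-h(0)-h'(0)y-h''(0)y^2/2\big|\le18\,m(y/C),\qquad y\in\R .
\end{equation}
\end{lem}

\begin{proof}
Put $a=C/3$, and for bounded Borel $F$ let
\[
JF(y)=\frac1a\int_{y-a/2}^{y+a/2}F(u)\,du,\qquad \Delta F(y)=F(y+a/2)-F(y-a/2).
\]
These operators commute, and $JF$ is an indefinite integral of $a^{-1}\Delta F$. Since
$h=J^3\psi$, the function $h''=a^{-2}J\Delta^2\psi$ is an indefinite integral of
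$a^{-3}\Delta^3\psi$. As $0\le\psi\le1$, we have $|\Delta^2\psi|\le2$ and $|\Delta^3\psi|\le4$.
Hence
\[
|h''(u)-h''(0)|\le\frac{4|u|}{a^3}\wedge\frac4{a^2}.
\]
Integrating twice, we bound the left side of \eqref{tay} by
$\frac{2|y|^3}{3a^3}\wedge\frac{2y^2}{a^2}=18\,m(y/C)$.
\end{proof}

\noindent{\bf 3.2. Construction of $\mu$ and $\sigma$.}

\begin{lem}\label{step}
Let $h(\vec x,y)$ be continuous on $\R^d\times\R$, $d\ge0$, and let every function
$h(\vec x,\cdot)$ have the form described in Lemma \ref{smooth}. Then there are continuous
functions $\mu(\vec x)$ and $\sigma(\vec x)$, satisfying \eqref{adm}, such that for all $\vec x$
\begin{equation}\label{one}
\oE\,h\Big(\vec x,\frac{X_0-\mu(\vec x)}{\sigma(\vec x)}\Big)
\le\bE h(\vec x,Z)+\frac{18\gamma_3(C)+29}{C^3}.
\end{equation}
\end{lem}

\begin{proof}
Let $b=\partial_yh(\vec x,0)$ and $c=\frac12\partial^2_yh(\vec x,0)$. By \eqref{tay}, as
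$y\to0$,
\[
\frac{h(\vec x,y)-h(\vec x,-y)}{2y}\to b,\qquad
\frac{h(\vec x,y)+h(\vec x,-y)-2h(\vec x,0)}{2y^2}\to c
\]
uniformly in $\vec x$. Thus $b$ and $c$ are continuous in $\vec x$.

Fix $\delta>0$. For $Y\in\mathcal H$ and $t\in\R$ put
$e(Y,t)=\uE Y+(\oE Y-\uE Y)\big(1\wedge\max\{t/\delta,0\}\big)$. Then
\begin{equation}\label{sel}
\oE\big[t\,(Y-e(Y,t))\big]\le\delta\,(\oE Y-\uE Y).
\end{equation}
Indeed, the left side is zero if $t\le0$ or $t\ge\delta$, and otherwise it equals
$t(1-t/\delta)(\oE Y-\uE Y)$. Now define
\[
\mu=e(X_0,b),\qquad \sigma^2=e\big((X_0-\mu)^2,c\big),\qquad \xi=(X_0-\mu)/\sigma .
\]
Then \eqref{adm} holds. The functions $u\mapsto\oE[\pm(X_0^2-2uX_0)]$ are finite and convex on
$\R$, so $\underline\sigma^2(\cdot)$ and $\overline\sigma^2(\cdot)$ are continuous. Hence $\mu$
and $\sigma$ are continuous in $\vec x$. By \eqref{sel},
\[
\oE\big[b\xi+c(\xi^2-1)\big]\le
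\delta\Big(\frac{\overline\mu-\underline\mu}{\underline\sigma}
+\frac{\overline\sigma^2}{\underline\sigma^2}\Big)\le\frac{0.2}{C^3}
\]
once $\delta$ is small enough, uniformly in $\vec x$. Apply \eqref{tay} with $y=\xi$ and with
$y=Z$. Since $|\xi|\le|\xi_0(\mu)|$ and $\bE|Z|^3=2\sqrt{2/\pi}<1.6$, we get the pointwise bound
\[
h(\vec x,\xi)\le\bE h(\vec x,Z)+b\xi+c(\xi^2-1)+18\,m\big(\xi_0(\mu)/C\big)+\frac{28.8}{C^3}.
\]
Taking $\oE$ and using $\oE\,m(\xi_0(\mu)/C)\le\gamma_3(C)/C^3$, we obtain \eqref{one}.
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollaries}

Fix $n$, $\varepsilon$ and $D$, and take $C=\varepsilon\sqrt n$. Let $\nu$ be independent of
$B$. The variables $Z_j=\sqrt n\,\big(B(\frac jn)-B(\frac{j-1}n)\big)$ are independent and
standard normal.

\medskip\noindent{\bf 4.1. Main idea: a change of measure.}
For non-random $x_1,\dots,x_n$ and $k=0,1,\dots,n$ define
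\begin{equation}\label{dens}
G_k=\nu+\sum_{j=1}^k(Z_j-x_j),\qquad
\Lambda_k(\vec x_k)=\prod_{j=1}^k\frac{g(G_j)}{q(G_j+x_j)},
\end{equation}
so that $G_0=\nu$ and $\Lambda_0=1$. Here $G_k$ is the gap between the Gaussian walk started at
$\nu$ and the given walk. Each factor of $\Lambda_k$ restores the density $g$ to this gap after
one more step. Let $A$ be any event determined by $\nu$ and $B$, and put
\[
h_k(\vec x_k)=\bE\big[\Lambda_k(\vec x_k)\bI(A)\big],\qquad h_0=\bP(A).
\]

\begin{lem}\label{tilt}
For $k=1,\dots,n$ we have $\bE\Lambda_k(\vec x_k)=1$, and $h_k:\R^k\to[0,1]$ is continuous.
For every $\vec x_{k-1}$ the function $h_k(\vec x_{k-1},\cdot)$ has the form described in Lemma
\ref{smooth}, and
\begin{equation}\label{mart}
\bE h_k(\vec x_{k-1},Z)=h_{k-1}(\vec x_{k-1}).
\end{equation}
\end{lem}

\begin{proof}
Write $d\bQ_k=\Lambda_k\,d\bP$. We show by induction that $\bQ_k$ is a probability measure under
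which $G_k$ has density $g$. This is clear for $k=0$; suppose it holds for $k-1$.
Both $\Lambda_{k-1}$ and $G_{k-1}$ are functions of $\nu,Z_1,\dots,Z_{k-1}$. So under
$\bQ_{k-1}$ the variable $Z_k$ is still standard normal and independent of $G_{k-1}$, and
$T=G_{k-1}+Z_k$ has density $q$. But $G_k=T-x_k$ and
\begin{equation}\label{ratio}
d\bQ_k=\frac{g(T-x_k)}{q(T)}\,d\bQ_{k-1}.
\end{equation}
Hence under $\bQ_k$ the variable $T$ has density $g(\cdot-x_k)$, which completes the induction.

Let $\psi(u)=\bQ_{k-1}(A\mid T=u)$, taken Borel with values in $[0,1]$. It does not depend on
$x_k$. By \eqref{ratio}, and because $T$ has density $q$ under $\bQ_{k-1}$,
\begin{gather*}
h_k(\vec x_{k-1},y)=\int\psi(u)g(u-y)\,du=\bE\psi(y+\nu),\\
h_{k-1}(\vec x_{k-1})=\int\psi(u)q(u)\,du=\bE\psi(Z+\nu).
\end{gather*}
This gives the required form of $h_k$, and also \eqref{mart}.

Finally, the $j$th factor in \eqref{dens} is continuous in $\vec x_k$ and is at most
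$\max g/\min\{q(u):|u|\le C/2+|x_j|\}$. So $h_k$ is continuous by dominated convergence.
\end{proof}

\noindent{\bf 4.2. Choice of the event.}
Let $M=\sqrt n\,\|B-\ell(\vec Z_n)\|$, and from now on take
\[
A=\{B\in D^\varepsilon\}\cup\{|\nu|+M>C/2\}.
\]

\begin{lem}\label{event}
If $\ell(\vec x_n)\in D$, then $h_n(\vec x_n)=1$. Also,
$h_0\le\bP(B\in D^\varepsilon)+9n/C^3$.
\end{lem}

\begin{proof}
The numbers $G_0,\dots,G_n$ are the values of the broken line
$\nu+\sqrt n\,(\ell(\vec Z_n)-\ell(\vec x_n))$ at its vertices. Almost surely on the event
$\{\Lambda_n>0\}$ they all lie in $(-C/2,C/2)$, and then
\[
\sqrt n\,\|B-\ell(\vec x_n)\|<M+|\nu|+C/2 .
\]
So either $|\nu|+M>C/2$ or $\|B-\ell(\vec x_n)\|<\varepsilon$. If $\ell(\vec x_n)\in D$, the
event $A$ occurs in both cases, and $h_n(\vec x_n)=\bE\Lambda_n=1$.

Each of the variables $C/2\pm\nu$ is a sum of three independent variables uniform on $[0,C/3]$.
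A simplex $\{u_i\ge0,\ u_1+u_2+u_3<t\}$ has volume $t^3/6$, so
$\bP(|\nu|>C/2-t)\le9t^3/C^3$ for all $t\ge0$. Since $M$ is independent of $\nu$,
\[
\bP(|\nu|+M>C/2)\le9\,\bE M^3/C^3 .
\]
Now $M$ is the largest of the uniform norms of $n$ standard Brownian bridges. The maximum of such
a bridge exceeds $t>0$ with probability $e^{-2t^2}$ (see \cite[Section 12.3]{Du}). Therefore
\[
\bE M^3\le n\int_0^\infty3t^2\cdot2e^{-2t^2}\,dt=\frac{3\sqrt{2\pi}}8\,n<n .\qedhere
\]
\end{proof}

\noindent{\bf 4.3. Proof of Theorem \ref{main}.}
For $p\in[2,3]$ we have $m(t)\le|t|^p\wedge t^2$, so that
\begin{equation}\label{red}
\frac{\gamma_3(C)}{C^3}=\sup_{\underline\mu\le\mu\le\overline\mu}\oE\,m\big(\xi_0(\mu)/C\big)
\le\frac{\gamma_p(C)}{C^p}.
\end{equation}
Thus it suffices to bound the left side of \eqref{est} by $56\,n\gamma_3(C)/C^3$.

If $C\ge3/2$, then $|t|^3\wedge Ct^2\ge(3t^2-1)/2$ for all $t$. As $\oE\xi_0^2(\mu)\ge1$, this
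gives $\gamma_3(C)\ge1$. By \eqref{red}, $\gamma_3(C)/C^3$ is non-increasing in $C$, so it is at
least $8/27$ when $C<3/2$. In that case the bound exceeds one, and any element of $\mathcal M_n$
will do, for instance $\mu_i=\underline\mu$, $\sigma_i=\underline\sigma(\underline\mu)$. We may
therefore assume that $\gamma_3(C)\ge1$.

By Lemma \ref{tilt}, Lemma \ref{step} applies to each $h_k$, $k=1,\dots,n$. Let $\mu^{(k)}$ and
$\sigma^{(k)}$ be the resulting functions on $\R^{k-1}$, and define successively
\[
\mu_k=\mu^{(k)}(\vec\xi_{k-1}),\qquad \sigma_k=\sigma^{(k)}(\vec\xi_{k-1}),\qquad
\xi_k=(X_k-\mu_k)/\sigma_k .
\]
By induction $\vec\xi_k$ is a continuous function of $\vec X_k$. Hence
$\{(\mu_k,\sigma_k)\}\in\mathcal M_n$, and $h_k(\vec\xi_k)$ is a bounded continuous function of
$\vec X_k$. Using \eqref{iid}, and then \eqref{one} and \eqref{mart}, we obtain
\begin{align*}
\oE h_k(\vec\xi_k)
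&=\oE\Big[\oE\,h_k\Big(\vec x,\frac{X_0-\mu^{(k)}(\vec x)}{\sigma^{(k)}(\vec x)}\Big)
\Big|_{\vec x=\vec\xi_{k-1}}\Big]\\
&\le\oE h_{k-1}(\vec\xi_{k-1})+\frac{18\gamma_3(C)+29}{C^3}.
\end{align*}
Summing over $k$ and applying both parts of Lemma \ref{event}, we find
\begin{align*}
\oP(S_n\in D)\le\oE h_n(\vec\xi_n)
&\le\bP(B\in D^\varepsilon)+\frac{n\,(18\gamma_3(C)+29+9)}{C^3}\\
&\le\bP(B\in D^\varepsilon)+\frac{56\,n\gamma_3(C)}{C^3}.
\end{align*}
This proves the theorem. \qed

\medskip\noindent{\bf 4.4. Proofs of Corollaries \ref{c1} and \ref{c2}.}
The lower bounds for $\gamma_3(C)$ in 4.3, together with \eqref{red}, show that
$\varepsilon_n>0$. We check \eqref{prok} for $\varepsilon=\varepsilon_n$. It is trivial if
$\varepsilon_n\ge1$. Otherwise $\gamma_p(\varepsilon_n\sqrt n)\le\gamma_p(\sqrt n)$, and the
first bound in \eqref{est} is at most $\varepsilon_n$. This gives Corollary \ref{c1}.

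For Corollary \ref{c2}, use \eqref{prok} with $\varepsilon=\varepsilon_n$ and $D=\{f\le z\}$.
Then $D^{\varepsilon_n}\subset\{f\le z+L\varepsilon_n\}$, and so
$\bP(B\in D^{\varepsilon_n})\le\bP(f(B)\le z)+KL\varepsilon_n$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AA} I. Aden-Ali, Optimal online discrepancy minimization in linear time,
arXiv:2607.04388 (2026).
\bibitem{AT} D. J. Altschuler and K. Tikhomirov, Online Beck--Fiala down to logarithmic sparsity,
arXiv:2607.14238 (2026).
\bibitem{B73} A. A. Borovkov, On the rate of convergence for the invariance principle,
\emph{Theory Probab. Appl.} 18 (1973), 207--225.
\bibitem{D51} M. D. Donsker, An invariance principle for certain probability limit theorems,
\emph{Mem. Amer. Math. Soc.} 6 (1951).
\bibitem{Du} R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.
\bibitem{FPSS} X. Fang, S. Peng, Q.-M. Shao and Y. Song, Limit theorems with rate of convergence
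under sublinear expectations, \emph{Bernoulli} 25 (2019), 2564--2596.
\bibitem{LSS} Y. P. Liu, A. Sah and M. Sawhney, A Gaussian fixed point random walk, in
\emph{Innovations in Theoretical Computer Science (ITCS)}, 2022.
\bibitem{Pe} S. Peng, \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty},
Springer, 2019.
\bibitem{P56} Yu. V. Prokhorov, Convergence of random processes and limit theorems in probability
theory, \emph{Theory Probab. Appl.} 1 (1956), 157--214.
\bibitem{S88} A. I. Sakhanenko, Simple method of obtaining estimates in the invariance principle,
in \emph{Probability Theory and Mathematical Statistics}, Lecture Notes in Math. 1299, Springer,
1988, 430--443.
\bibitem{S00} A. I. Sakhanenko, A new way to obtain estimates in the invariance principle, in
\emph{High Dimensional Probability II}, Birkh\"auser, 2000, 223--245.
\bibitem{S06} A. I. Sakhanenko, Estimates in the invariance principle in terms of truncated power
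moments, \emph{Siberian Math. J.} 47 (2006), 1113--1127.
\bibitem{S19} A. I. Sakhanenko, On Borovkov's estimate in the invariance principle,
\emph{Sib. Electron. Math. Rep.} 16 (2019), 1776--1784.
\bibitem{ZSG} Q. Zhou, A. I. Sakhanenko and J. Guo, Prokhorov distance with rates of convergence
under sublinear expectations, \emph{Theory Probab. Appl.} 65 (2021), 616--638; arXiv:2004.11211.
\bibitem{ZSG24} Q. Zhou, A. I. Sakhanenko and J. Guo, Central limit theorem with rate of
convergence under sublinear expectations, \emph{Stochastic Process. Appl.} 172 (2024), 104353.
\end{thebibliography}

\end{document}
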